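# Binary Constrained Flows with Infinitely Many Eigenvalues and Separation of Variables for Soliton Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binary constrained AKNS flows built from $N$ eigenvalues are known to be separable, and they produce only finite-gap solutions. Here the variables are separated for $N=\infty$. The eigenvalues form an arbitrary bounded sequence of distinct real numbers, possibly dense in an interval. For every square-summable sequence of nonzero eigenfunctions and almost every sequence of adjoint eigenfunctions, a non-real normalization of the Lax matrix yields a complete system of canonical separated variables. Under a logarithmic condition on the amplitudes, the Jacobi inversion problem is established for the whole hierarchy, with absolutely convergent Abel sums, and is shown to determine the motion. None of the resulting solutions is finite-gap.

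## 1. Introduction

To separate the variables of an integrable Hamiltonian system is to find a complete system of canonical pairs,

$$\{u_k,u_l\}=\{v_k,v_l\}=0,\qquad \{v_k,u_l\}=\delta_{kl},\tag{1.1}$$

each of which is tied to the integrals of motion by an equation involving no other pair. For a rational $2\times2$ Lax matrix, the $u_k$ are the zeros of an off-diagonal entry in a suitably normalized basis, and sums of Abelian integrals linearize the flows [1, 2].

The binary constrained flows of Ma and Strampp [3] have $2N$ degrees of freedom when $N$ eigenvalues $\lambda_j$ are used, while that entry has only $N$ zeros. Ma and Zeng [4, 5] supplied the missing pairs and derived Jacobi inversion problems for the soliton equations. Zeng [6] treated high-order constraints, using additional pairs of logarithmic type. These results concern finite $N$, for which the potentials are finite-gap (compare [7]).

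Separation with infinitely many poles is connected with Arnold's question about infinite-dimensional elliptic coordinates [8]. The constructions of Kostyuchenko and Stepanov [9] and of Vaninsky [10] have isolated poles and positive residues, so that zeros and poles interlace. Abel maps of infinite genus have been built from self-adjointness [11, 12] and from the asymptotics of a periodic spectrum [13, 14]. None of these tools applies when the poles are dense and the residues have no sign, and we know of no separation of variables in that situation. Completeness is then a real issue, since counting variables proves nothing.

This paper treats that situation for the AKNS hierarchy. As in [5], the eigenvalues and the data are real. The $\lambda_j$ are assumed only to be distinct and bounded. Given nonzero eigenfunctions $\phi^{(j)}$ with $m_j=|\phi^{(j)}|^2$ summable, we prove the following for almost all adjoint eigenfunctions, in the sense of a Gaussian measure, and for almost all non-real normalizations.

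1. There are infinitely many canonical separated variables, and they are complete (Theorem 4.1).
2. If $\sum m_j\ln(1/m_j)<\infty$, the Jacobi inversion problem of [5] holds with $N=\infty$ for all flows of the hierarchy. Its series converge absolutely, and it determines the motion (Theorem 4.2).
3. The potentials are not finite-gap, so no finite $N$ produces them (Corollary 4.3).

No gap or Diophantine condition is needed, although the individual integrals $P_j$ of [5] contain the small divisors $\lambda_j-\lambda_k$ and may fail to exist.

The generating functions used below are those of [5] with a variable normalization, as in [2], and the additional pairs are of the type used in [6]. The new part is the analysis. Averaging over a parameter is familiar from rank-one perturbation theory [15], where related completeness questions have been studied for compact operators [16]. Our main estimate is of Kac–Rice type [17]. Since the Gaussian measure is not invariant, we state the estimates in a form that the Lax equation transports along the flows.

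## 2. Separation of variables for infinitely many eigenvalues

We first isolate two conditions on a generating function which replace the counting of zeros.

Let $\lambda_1,\lambda_2,\dots$ be distinct real numbers with $|\lambda_j|\le R-1$. Put

$$I=[-R,R],\qquad D=\mathbb C\setminus I,\qquad \Pi_\delta=\{\lambda\in D:|\operatorname{Re}\lambda|<R+\delta,\ |\operatorname{Im}\lambda|<\delta\},\qquad \Pi=\Pi_2 .$$

A prime denotes $\partial/\partial\lambda$, and $f_+$ is the polynomial part of $f$ at infinity. The signs $\lesssim$ and $\asymp$ denote inequalities up to constant factors.

Let $\mathcal C$ be the space of series $h=\sum_j h_j/(\lambda-\lambda_j)$ with $\sum|h_j|<\infty$. They are Cauchy transforms of singular measures and have three classical properties [18, 19].

- **(C1)** For almost every real $s$, the limits $h(s\pm i0)$ are finite and equal. We denote them by $h(s)$.
- **(C2)** $\sup_{\varepsilon>0}\int_I|h(s\pm i\varepsilon)|^{3/4}ds<\infty$.
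- **(C3)** $(z-\lambda_j)h(z)\to h_j$ as $z\to\lambda_j$ nontangentially.

Consider a generating function

$$\overline B(\lambda)=c_0+\sum_{j\ge1}\frac{c_j}{\lambda-\lambda_j},\qquad \sum|c_j|<\infty,\qquad c_j\neq0\ \ (j\ge0).$$

Its zeros $u_k$ in $D$ form a bounded set which can accumulate only on $I$.

The normalization of [5] gives $c_0=2$ and real $c_j$, and then the zeros can be far too few. Let the $\lambda_j$ be the dyadic rationals in $(0,1)$, with $c_j=4^{-n}$ when $\lambda_j$ has denominator $2^n$. Then $\overline B$ has no non-real zero and at most one real zero outside $[0,1]$. The series for $\overline B'$ diverges at every point of $[0,1]$, because each $n$ contributes at least $1$. Thus at most one pair is obtained. This is the familiar loss of eigenvalues under a rank-one perturbation [15].

To exclude such behaviour, fix a summable sequence $m_j>0$ and set

$$\kappa(\lambda)=\Big(\sum_j\frac{m_j^2}{|\lambda-\lambda_j|^2}\Big)^{1/2}.\tag{2.1}$$

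Note that $\kappa\ge m_j/|\lambda-\lambda_j|$, so $\kappa\gtrsim1$ on bounded sets. Let $\Theta\ge\kappa$ be a continuous function on $D$ such that the partial sums of $\overline B$ satisfy $|\overline B_N|\lesssim\Theta$ uniformly in $N$. Put

$$L_n=\sum_\pm\int_I\Big(\frac{\Theta}{|\overline B|}\Big)^{3/2}(s\pm i/n)\,ds .\tag{2.2}$$

The two conditions are as follows.

- **(A)** The $u_k$ are simple, and $\liminf_n L_n<\infty$.
- **(B)** $\displaystyle\sum_k\frac{\Theta(u_k)}{|u_k-\lambda_j|\,|\overline B'(u_k)|}<\infty$ for every $j$.

By Fatou's lemma, (A) implies $\kappa/\overline B\in L^{3/2}(I)$. Hence $\kappa<\infty$ and $\overline B\ne0$ almost everywhere on $I$. Also $\overline B(\pm R)\ne0$, since $\overline B$ is holomorphic near $\pm R$.

**Lemma 2.1.** *Assume (A). If $h\in\mathcal C$, $h/\kappa\in L^3(I)$ and $h(u_k)=0$ for all $k$, then all $h_j$ vanish. In particular, there are infinitely many $u_k$.*

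*Proof.* The function $G=h/\overline B$ is holomorphic on $D$ and near $\pm R$, and it vanishes at infinity. By (A), (C2) and Hölder's inequality, $\int_I|G(s\pm i/n)|^{1/2}ds$ is bounded along a subsequence.

Every upward translate of $G/(\lambda+i)^3$ lies in the Hardy space $H^{1/2}$ of the upper half-plane, so the integral means of this function decrease with the height. It therefore lies in $H^{1/2}$ itself. Its boundary values are integrable, because $G=(h/\kappa)(\kappa/\overline B)$ on $I$. By Smirnov's theorem [18] it lies in $H^1$. The same argument applies in the lower half-plane.

Thus $G(s\pm i\varepsilon)$ converge in $L^1(I)$, and by (C1) the two limits agree. Morera's theorem shows that $G$ is entire. Hence $G=0$, and (C3) gives $h_j=0$.

If there were finitely many $u_k$, some nonzero finite sum $h$ would vanish at all of them. Such a sum satisfies $|h|\lesssim\kappa$, a contradiction. ∎

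**Lemma 2.2.** *Assume (A) and (B). Let $h$ be a polynomial plus an element of $\mathcal C$ with coefficients $h_j$, and suppose that $|h|\lesssim\Theta$ on $\Pi$. Then, with absolute convergence,*

$$\frac{h(z)}{\overline B(z)}=\Big(\frac h{\overline B}\Big)_+(z)+\sum_k\frac{h(u_k)}{\overline B'(u_k)(z-u_k)}\qquad(z\in D,\ \overline B(z)\ne0),\tag{2.3}$$

$$\sum_k\frac{h(u_k)}{(u_k-\lambda_j)\overline B'(u_k)}=\Big(\frac h{\overline B}\Big)_+(\lambda_j)-\frac{h_j}{c_j}.\tag{2.4}$$

*Proof.* Absolute convergence follows from (B). Let $n\to\infty$ along a subsequence on which $L_n$ is bounded. Apply the residue theorem to $h(\lambda)/[\overline B(\lambda)(\lambda-z)]$ outside the rectangle $|\operatorname{Re}\lambda|\le R$, $|\operatorname{Im}\lambda|\le1/n$. The horizontal sides carry no zeros, since $L_n<\infty$.

The integrals over the vertical sides tend to zero. On the two horizontal sides the integrands are bounded in $L^{3/2}(I)$ and have the same limit almost everywhere. Their contributions therefore cancel in the limit, which proves (2.3).

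By (C3), $\overline B$ has no zeros near $\lambda_j$ in the cone $|\operatorname{Re}\lambda-\lambda_j|\le\operatorname{Im}\lambda$. So for $z=\lambda_j+i\varepsilon$ with $\varepsilon$ small, $|z-u_k|\ge\frac12|u_k-\lambda_j|$ for all $k$. Letting $\varepsilon\to0$ in (2.3), and using (B) and (C3), gives (2.4). ∎

**Lemma 2.3.** *If $\sum_k|e_k|\Theta(u_k)<\infty$ and $\sum_k e_k/(u_k-\lambda_j)=0$ for every $j$, then all $e_k$ vanish.*

*Proof.* Put $G(z)=\sum e_k/(z-u_k)$ and take $|z|$ large. Multiply the identity

$$\frac{\overline B_N(u_k)-\overline B_N(z)}{z-u_k}=\sum_{j\le N}\frac{c_j}{(z-\lambda_j)(u_k-\lambda_j)}$$

by $e_k$ and sum over $k$. This gives $\overline B_N(z)G(z)=\sum_ke_k\overline B_N(u_k)/(z-u_k)$. The right side tends to zero as $N\to\infty$, by dominated convergence. So $G$ vanishes near infinity, hence on the connected set $D\setminus\{u_k\}$, and its residues $e_k$ are zero. ∎

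It remains to produce generating functions that satisfy (A) and (B) along the flows.

## 3. Binary constrained flows of the AKNS equations

Let $\mathcal P$ be the real Hilbert space of $\Phi_i=(\phi_{ij})_{j\ge1}\in\ell^2$ and $\Psi_i=(\psi_{ij})_{j\ge1}\in\ell^2$, $i=1,2$, with the bracket determined by $\{\psi_{ij},\phi_{kl}\}=\delta_{ik}\delta_{jl}$. Write $\phi^{(j)}=(\phi_{1j},\phi_{2j})^T$ and $\psi^{(j)}=(\psi_{1j},\psi_{2j})^T$. The Bargmann constraint is

$$q=\langle\Psi_2,\Phi_1\rangle,\qquad r=\langle\Psi_1,\Phi_2\rangle .$$

With $\sigma_3=\operatorname{diag}(1,-1)$, the Lax matrix is

$$M=\begin{pmatrix}A&B\\C&-A\end{pmatrix}=-\sigma_3+\sum_j\frac{S_j}{\lambda-\lambda_j},\qquad S_j=\phi^{(j)}\psi^{(j)T}-\nu_j\mathbb 1,\qquad \nu_j=\tfrac12\psi^{(j)T}\phi^{(j)}.$$

The $\nu_j$ are the integrals called $P_{N+j}$ in [5]. Put

$$P=A^2+BC=1+\frac{p_1}\lambda+\frac{p_2}{\lambda^2}+\cdots,\qquad \mathcal V=\frac M{\sqrt P},\qquad V^{(n)}=(\lambda^n\mathcal V)_+,$$

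where $\sqrt P\to1$ at infinity. For $n\ge0$, the $t_n$-constrained flow is the vector field

$$X_n\phi^{(j)}=V^{(n)}(\lambda_j)\phi^{(j)},\qquad X_n\psi^{(j)}=-V^{(n)T}(\lambda_j)\psi^{(j)}.\tag{3.1}$$

The Laurent coefficients of $M$ are bounded quadratic forms. So $X_n$ is a polynomial vector field on $\mathcal P$, and it has a local flow.

The algebraic properties known for finite $N$ persist. The difference $[V^{(n)},M]-X_nM$ is a polynomial in $\lambda$. It is also $O(1/\lambda)$, since $[V^{(n)},M]=[V^{(n)}-\lambda^n\mathcal V,M]$. Hence

$$X_nM=[V^{(n)},M],\tag{3.2}$$

and $P(\lambda)$ and the $\nu_j$ are conserved. From $d\sqrt P=\frac12\operatorname{tr}(\mathcal V\,dM)$, the Hamiltonian of $X_n$ is the coefficient of $\lambda^{-n-1}$ in $2\sqrt P$. Consequently the $X_n$ commute and the values of $P$ are in involution. The $\nu_j$ generate rescalings that fix $M$, so they commute with $P$ and with each other.

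With $x=t_1$ we have $V^{(1)}=U=\begin{pmatrix}-\lambda&q\\r&\lambda\end{pmatrix}$. The relations $\mathcal V_x=[U,\mathcal V]$ and $\mathcal V^2=\mathbb 1$ identify the coefficients of $\mathcal V$ with the usual AKNS differential polynomials. The $\lambda^{-1}$ term of $X_n\mathcal V=[V^{(n)},\mathcal V]$ then says that $(q,r)$ solves the $n$-th AKNS equation. For $n=2$ this is

$$q_{t_2}=-\tfrac12q_{xx}+q^2r,\qquad r_{t_2}=\tfrac12r_{xx}-r^2q.\tag{3.3}$$

A *trajectory* is a smooth curve $p(\tau)$, $0\le\tau\le1$, with $\dot p=\sum_n\dot t_n(\tau)X_n(p)$, the sum being finite. Let $W(\tau,\lambda)$ solve $\dot W=\sum\dot t_nV^{(n)}W$ with $W(0,\lambda)=\mathbb 1$. Then $W$ is entire in $\lambda$, real for real $\lambda$, and unimodular. Denoting time by a superscript,

$$M^\tau=WM^0W^{-1},\qquad \phi^{(j)}(\tau)=W(\tau,\lambda_j)\phi^{(j)}(0),\qquad \psi^{(j)}(\tau)=W(\tau,\lambda_j)^{-T}\psi^{(j)}(0).\tag{3.4}$$

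Now take $\zeta$ in the upper half-plane $\mathbb H$ and put

$$\chi_j=\phi_{1j}+\zeta\phi_{2j},\qquad \eta_j=\psi_{2j}-\zeta\psi_{1j},\qquad c_j=\eta_j\chi_j .$$

Conjugation by $\begin{pmatrix}1&\zeta\\0&1\end{pmatrix}$ turns $M$ into $\begin{pmatrix}Y&\overline B\\C&-Y\end{pmatrix}$, where

$$\overline B=B-2\zeta A-\zeta^2C=2\zeta+\sum_j\frac{c_j}{\lambda-\lambda_j},\qquad Y=A+\zeta C=-1+\sum_j\frac{\nu_j-\eta_j\phi_{2j}}{\lambda-\lambda_j}.\tag{3.5}$$

Thus $P=Y^2+\overline BC$ and $\partial_\zeta\overline B=-2Y$. The function $\overline B$ of [5] corresponds to $\zeta=1$.

As weights we take $m_j=|\phi^{(j)}|^2$ in (2.1) and

$$\Theta=\kappa+\sup_N\|M_N\|,$$

where $M_N$ is the $N$-th partial sum of $M$. For compact $K\subset\mathbb H$, put

$$E_j(K,\delta)=\int_K\ \sum_{u\in\Pi_\delta,\ \overline B(u)=0}\frac{\Theta(u)}{|u-\lambda_j|}\,\frac{|\overline B'(u)|+2|Y(u)|}{|\overline B'(u)|^2}\,d^2\zeta .\tag{3.6}$$

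A point of $\mathcal P$ is called *regular* if it satisfies (R1)–(R3) below, and *strongly regular* if it also satisfies (R4).

- **(R1)** All $\phi^{(j)}$ and $\psi^{(j)}$ are nonzero, and $M(\lambda)\neq0$ on $D$.
- **(R2)** $\|M\|/\kappa\in L^3(I)$.
- **(R3)** $\liminf_n\int_KL_n\,d^2\zeta<\infty$ for every compact $K\subset\mathbb H$.
- **(R4)** For every $j$ and $K$, we have $E_j(K,\delta)<\infty$ for some $\delta>0$.

Since the data are real and $\zeta$ is not, (R1) gives $c_j\ne0$.

**Lemma 3.1.** *Let a trajectory, possibly constant, start at a point satisfying (R1). For almost every $\zeta$ and all $\tau$, every zero of $\overline B$ in $D$ is simple and has $Y\ne0$.*

*Proof.* If $\overline B(u)=Y(u)=0$, then $P(u)=0$ and $(1,\zeta)M(u)=0$. The zeros of $P$ in $D$ are countable and do not depend on $\tau$. At each of them the left kernel of $M$ is a line, which moves smoothly by (3.4). So these $\zeta$ lie on countably many smooth curves.

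Where $Y\ne0$, the equation $\overline B=0$ defines $\zeta$ locally as a smooth function of $(\tau,\lambda)$, holomorphic in $\lambda$. At a multiple zero $\partial_\lambda\zeta=0$, so the differential of this function has real rank at most one. Sard's theorem finishes the proof. ∎

At a regular point, call $\zeta$ *admissible* if (A) holds and $Y(u_k)\ne0$ for all $k$. At a strongly regular point, require (B) as well. Almost every $\zeta$ is admissible. This follows from Lemma 3.1, from (R3) with Fatou's lemma, and from (R4), since only finitely many zeros lie outside $\Pi_\delta$.

**Theorem 3.2.** *Fix $\Phi_1,\Phi_2\in\ell^2$ with all $m_j>0$, and let the $\psi_{ij}$ be independent centred Gaussian variables of variance $m_j$. Then the point $(\Phi,\Psi)$ is almost surely regular. It is almost surely strongly regular if*

$$\sum_jm_j\ln(1/m_j)<\infty.\tag{3.7}$$

*Proof.* **(R1).** The matrix $T(\lambda)=S_1-(\lambda-\lambda_1)M(\lambda)$ does not involve $\psi^{(1)}$, and $T_{11}\sim\lambda$ at infinity. If $M(\lambda)=0$, then $S_1=T(\lambda)$ and so $\operatorname{Im}T_{11}(\lambda)=0$. This confines $\lambda$ to countably many analytic arcs, and $S_1$ to their images. Conditionally on the other variables, $S_1$ has a density on a two-dimensional plane. The event therefore has probability zero.

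**(R2) and (R3).** The following estimates are uniform for $\lambda\in\Pi$ and $\zeta\in K$. We have $|\chi_j|^2\asymp m_j$, and $\eta_j$, viewed in $\mathbb R^2$, has covariance $\asymp m_j\mathbb 1$. Hence $\overline B(\lambda)$ is Gaussian with covariance $\asymp\kappa^2\mathbb 1$. Therefore

$$\Pr(|\overline B|<\varepsilon)\lesssim\varepsilon^2/\kappa^2,\qquad \mathbb E(\kappa/|\overline B|)^{7/4}\lesssim1 .$$

Doob's inequality for the Gaussian martingale $M_N$ gives $\mathbb E\,\Theta^a\lesssim\kappa^a$ for each finite $a\geq 1$. By Hölder's inequality, $\mathbb E(\Theta/|\overline B|)^{3/2}\lesssim1$. Integrating over $\lambda=s\pm i/n$ and applying Fatou's lemma yields (R2) and (R3).

**(R4).** Write $\psi_{ij}=\sqrt{m_j}\,g_{ij}$. Suppose that $\mathcal N_1,\mathcal N_2$ are norms of affine functions of the standard Gaussian sequence $g$, and let $\|\cdot\|_2$ denote the $L^2$ norm over the probability space. We claim that, for $\varepsilon\le1$,

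$$\mathbb E\big[\mathcal N_1\mathcal N_2\mathbf 1_{|\overline B|<\varepsilon}\big]\lesssim\varepsilon^2\kappa^{-2}\|\mathcal N_1\|_2\|\mathcal N_2\|_2.\tag{3.8}$$

Indeed, $\overline B(\lambda)$ depends only on the orthogonal projection $g'$ of $g$ onto a two-dimensional subspace, and $|g'|\lesssim1$ on the event in question. The remainder $g-g'$ is independent of $g'$. The triangle inequality and Jensen's inequality give $\mathbb E[\mathcal N_i^2\mid g']\lesssim(1+|g'|^2)\|\mathcal N_i\|_2^2$. Now (3.8) follows from the conditional Cauchy–Schwarz inequality.

Fix $j$ and put $F=(\lambda-\lambda_j)\overline B$. Then

$$F'=2\zeta-\sum_{i\ne j}\frac{c_i(\lambda_i-\lambda_j)}{(\lambda-\lambda_i)^2},$$

and $\overline B'=F'/(\lambda-\lambda_j)$ at the zeros of $\overline B$. So the sum in (3.6) equals $\sum f(u)/|\overline B'(u)|^2$, where

$$f=\frac{\Theta}{|\lambda-\lambda_j|}\Big(\frac{|F'|}{|\lambda-\lambda_j|}+2|Y|\Big).$$

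Near a simple zero $u$, the set $|\overline B|<\varepsilon$ has area asymptotic to $\pi\varepsilon^2/|\overline B'(u)|^2$. Thus the sum over the simple zeros in $\Pi$ is at most

$$\liminf_{\varepsilon\to0}\frac1{\pi\varepsilon^2}\int_\Pi f\,\mathbf 1_{|\overline B|<\varepsilon}\,d^2\lambda .$$

By Lemma 3.1, Fatou's lemma and (3.8),

$$\mathbb E\,E_j(K,2)\lesssim\int_\Pi\bigg[\frac1{|\lambda-\lambda_j|}+\frac1{\kappa|\lambda-\lambda_j|^2}\Big(1+\sum_{i\ne j}\frac{m_i|\lambda_i-\lambda_j|}{|\lambda-\lambda_i|^2}\Big)\bigg]d^2\lambda .$$

The terms outside the sum are integrable, because $\kappa\ge m_j/|\lambda-\lambda_j|$. In the $i$-th term we use also $\kappa\ge m_i/|\lambda-\lambda_i|$ and substitute $\lambda=\lambda_j+(\lambda_i-\lambda_j)\omega$. The distance $|\lambda_i-\lambda_j|$ cancels, and the term is at most

$$m_i\int_{\mathbb C}\frac{\min(|\omega|/m_j,\ |\omega-1|/m_i)}{|\omega|^2|\omega-1|^2}\,d^2\omega .$$

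This integral is finite. When $m_i\le\frac12$, the disc $|\omega-1|\le m_i$ contributes $O(m_i)$, and its complement contributes $O\big(m_j^{-1}m_i\ln(1/m_i)\big)$. By (3.7) the sum over $i$ converges. Letting $K$ run through an exhaustion of $\mathbb H$ completes the proof. ∎

These Gaussian measures have full support in the $\Psi$ variables, so strongly regular points are dense in $\mathcal P$. The choice of variances is only a normalization, since the rescaling $\phi^{(j)}\to a_j\phi^{(j)}$, $\psi^{(j)}\to\psi^{(j)}/a_j$ does not change $M$.

**Theorem 3.3.** *Regularity and strong regularity are preserved along every trajectory. In (R4), $\delta$ can be chosen so that $E_j(K,\delta)$ is bounded uniformly in $\tau$.*

*Proof.* By (3.4), (R1) is preserved, and $\kappa^\tau\asymp\kappa^0$ and $\|M^\tau\|\asymp\|M^0\|$ on bounded sets. This gives (R2). Since $W(\tau,\lambda_j)-W(\tau,\lambda)=O(|\lambda-\lambda_j|)$, we have $M_N^\tau=WM_N^0W^{-1}+O(1)$ on $\Pi$, uniformly in $N$. Hence $\Theta^\tau\asymp\Theta^0$ on $\Pi$.

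Write $\overline B=(1,\zeta)M(-\zeta,1)^T$. Then (3.4) gives

$$\overline B^\tau(\lambda,\zeta)=\rho^2\,\overline B^0(\lambda,\zeta_0),\qquad \rho=W_{11}+\zeta W_{21},\qquad \zeta_0=\frac{W_{12}+\zeta W_{22}}{\rho},\qquad \frac{\partial\zeta_0}{\partial\zeta}=\rho^{-2}.$$

For real $\lambda$, the map $\zeta\mapsto\zeta_0$ preserves $\mathbb H$. By compactness there are $\delta>0$ and a compact $K_0\subset\mathbb H$ with the following property. For $\lambda\in\Pi_\delta$, $\zeta\in K$ and all $\tau$, we have $\zeta_0\in K_0$, $|\rho|\asymp1$ and $|\partial_\lambda\zeta_0|\lesssim1$. Changing variables from $\zeta$ to $\zeta_0$ proves (R3).

Off the zeros of $P$, the roots $\zeta(\lambda)\in\mathbb H$ of $\overline B=0$ are locally holomorphic, with $\zeta'=\overline B'/2Y$ and $|Y|=|P|^{1/2}$. They are nonconstant, because $\overline B(\infty)=2\zeta\ne0$. Changing variables from $\zeta$ to $\lambda$ in (3.6) gives

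$$E_j(K,\delta)=\int_{\Pi_\delta}\frac{\Theta}{|\lambda-\lambda_j|}\sum_{\zeta(\lambda)\in K}\frac{1+|\zeta'(\lambda)|}{2|P|^{1/2}}\,d^2\lambda .$$

Roots in $K$ at time $\tau$ correspond injectively to roots in $K_0$ at time $0$, and $1+|\zeta'|\lesssim1+|\zeta_0'|$. Since $P$ is conserved, $E_j^\tau(K,\delta)\lesssim E_j^0(K_0,\delta)$. The right side is finite for small $\delta$. ∎

## 4. Separation of variables for the AKNS equations

Following [5], put

$$\widetilde A=\sum_j\frac{\nu_j}{\lambda-\lambda_j},\qquad \overline A=Y-\widetilde A=-1-\sum_j\frac{\eta_j\phi_{2j}}{\lambda-\lambda_j}.$$

With $u_k$ the zeros of $\overline B$ in $D$, introduce

$$v_k=\overline A(u_k),\qquad \tilde u_j=\ln\chi_j,\qquad \tilde v_j=2\nu_j=\psi_{1j}\chi_j+\eta_j\phi_{2j}.\tag{4.1}$$

**Theorem 4.1.** *Let $p$ be regular and $\zeta$ admissible.*

*(i) There are infinitely many $u_k$. Each of the variables $u_k,v_k,\tilde u_j,\tilde v_j$ is holomorphic near $p$ in the complexification of $\mathcal P$. Together they satisfy the canonical relations (1.1) and the separated equations*

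$$\big(v_k+\widetilde A(u_k)\big)^2=P(u_k),\qquad \tilde v_j=2\nu_j .\tag{4.2}$$

*(ii) They are complete. Let $p^*$ be a real or complex point with $\|M^*\|/\kappa\in L^3(I)$. If*

$$\overline B^*(u_k)=0,\quad \overline A^*(u_k)=v_k,\quad \chi_j^*=\chi_j,\quad \nu_j^*=\nu_j\qquad\text{for all }j,k,$$

*then $p^*=p$. In particular, two regular points with the same separated variables coincide.*

*(iii) If $p$ is strongly regular, then on finitely supported tangent vectors*

$$\sum_kdv_k\wedge du_k+\sum_jd\tilde v_j\wedge d\tilde u_j=\sum_{i,j}d\psi_{ij}\wedge d\phi_{ij},$$

*with absolute convergence.*

*Proof.* (i) The zeros are infinite in number by Lemma 2.1, and holomorphic by the implicit function theorem. The pairs $(\psi_{1j},\chi_j)$ and $(\eta_j,\phi_{2j})$ are canonical. It follows that the pairs $(\tilde v_j,\tilde u_j)$ are canonical and commute with $\overline A$ and $\overline B$. It also follows that

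$$\{\overline A(\lambda),\overline A(\mu)\}=\{\overline B(\lambda),\overline B(\mu)\}=0,\qquad \{\overline A(\lambda),\overline B(\mu)\}=\frac{\overline B(\mu)-\overline B(\lambda)}{\lambda-\mu}.$$

All the series involved converge absolutely on $D$. With differentials of $\overline A$ and $\overline B$ taken at fixed $\lambda$,

$$du_k=-\frac{(d\overline B)(u_k)}{\overline B'(u_k)},\qquad dv_k=(d\overline A)(u_k)+\overline A'(u_k)\,du_k .\tag{4.3}$$

Hence $\{u_k,u_l\}=0$ and $\{\overline A(\lambda),u_l\}=\overline B(\lambda)/[\overline B'(u_l)(\lambda-u_l)]$. The last expression equals $\delta_{kl}$ at $\lambda=u_k$, and (1.1) follows. Equations (4.2) follow from $P=Y^2+\overline BC$.

(ii) Apply Lemma 2.1 to $\overline B^*-\overline B$ and to $\overline A^*-\overline A=Y^*-Y$. This shows that $\eta_j\chi_j$ and $\eta_j\phi_{2j}$ agree at the two points. Since $\chi_j$ and $\nu_j$ also agree and $c_j\ne0$, we recover in turn $\eta_j$, $\phi_{2j}$ and $\psi_{1j}$. So $p^*=p$. At real points the $\chi_j$ determine $\Phi$, and hence $\kappa$. The last assertion therefore follows from (R2).

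(iii) Formula (2.4) with $h=1/(\lambda-\lambda_i)$ reads

$$\sum_k\frac1{(u_k-\lambda_i)(u_k-\lambda_j)\overline B'(u_k)}=-\frac{\delta_{ij}}{c_j}.$$

Together with (4.3), it gives $\sum dv_k\wedge du_k=-\sum_jd(\eta_j\phi_{2j})\wedge d\ln(\eta_j\chi_j)$. Adding $\sum d\tilde v_j\wedge d\tilde u_j$ gives $\sum_j(d\psi_{1j}\wedge d\chi_j+d\eta_j\wedge d\phi_{2j})$, which is the stated form. ∎

We turn to the linearization. The numbers $y_k=Y(u_k)$ define points $(u_k,y_k)$ of the invariant curve $y^2=P(\lambda)$. Put

$$\alpha_n=\Big(\frac{\lambda^nY}{\sqrt P}\Big)_+,\qquad \beta_n=\Big(\frac{\lambda^n\overline B}{\sqrt P}\Big)_+,\qquad \Omega_n=\Big(\frac{\lambda^n}{\sqrt P}\Big)_+ .$$

Then (3.1), (3.2) and (4.3) give

$$X_n\overline B=2\alpha_n\overline B-2\beta_nY,\qquad X_nu_k=\frac{2\beta_n(u_k)y_k}{\overline B'(u_k)},\qquad X_n\chi_j=\alpha_n(\lambda_j)\chi_j+\beta_n(\lambda_j)\phi_{2j}.\tag{4.4}$$

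Let the point now be strongly regular, with $\zeta$ admissible. Call a real tangent vector $w$ *tame* if

$$\frac{\|dM(w)\|}{\kappa}\in L^3(I)\qquad\text{and}\qquad\sum_k\frac{\Theta(u_k)}{|u_k-\lambda_j|}\Big|\frac{du_k(w)}{y_k}\Big|<\infty\quad\text{for every }j .$$

Tame vectors form a linear space. It contains every $X_n$, by (R2), (B), (3.2) and (4.4). Since $|y_k|\lesssim\Theta(u_k)$ and $m_j/|u_k-\lambda_j|\le\Theta(u_k)$, the Abel forms

$$\theta_j=\sum_k\frac{du_k}{(u_k-\lambda_j)y_k},\qquad \tilde\theta_j=\sum_k\Big[\frac{\nu_j}{(u_k-\lambda_j)^2y_k}-\frac1{u_k-\lambda_j}\Big]du_k+2\,d\tilde u_j$$

converge absolutely on tame vectors.

To evaluate them on $X_n$, note that $(\beta_n/\overline B)_+=\Omega_n$. Apply (2.4) to $h=\beta_n$, to $h=\beta_n/(\lambda-\lambda_j)$ and to $h=X_n\overline B$. The results are

$$\sum_k\frac{X_nu_k}{(u_k-\lambda_j)y_k}=2\Omega_n(\lambda_j),\qquad \sum_k\frac{X_nu_k}{(u_k-\lambda_j)^2y_k}=2\Omega_n'(\lambda_j)-\frac{2\beta_n(\lambda_j)}{c_j},$$

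$$\sum_k\frac{X_nu_k}{u_k-\lambda_j}=\frac{X_nc_j}{c_j}=2\alpha_n(\lambda_j)-\frac{2\beta_n(\lambda_j)(\nu_j-\eta_j\phi_{2j})}{c_j}.$$

By (4.4), $X_n\tilde u_j=\alpha_n(\lambda_j)+\beta_n(\lambda_j)\eta_j\phi_{2j}/c_j$. All terms containing $\alpha_n$ and $\beta_n$ cancel in $\tilde\theta_j(X_n)$, and we obtain

$$\theta_j(X_n)=2\Omega_n(\lambda_j),\qquad \tilde\theta_j(X_n)=2\nu_j\Omega_n'(\lambda_j).\tag{4.5}$$

The right sides are integrals of motion.

Next, (2.3) with $h=X_n\overline B$ gives $X_n\overline B(z)/\overline B(z)=\sum_kX_nu_k/(u_k-z)$. Let $z\to\infty$ and use $\sum c_j=q-\zeta^2r+\zeta p_1$. This gives the trace formula

$$X_n(q-\zeta^2r)=-2\zeta\sum_kX_nu_k .\tag{4.6}$$

Integrating (4.5) and (4.6) leads to the following theorem.

**Theorem 4.2.** *Let $p(\tau)$ be a trajectory starting at a strongly regular point, and put $T_n=t_n(1)-t_n(0)$. For almost every $\zeta\in\mathbb H$, the points $(u_k,y_k)$ trace countably many smooth arcs $\Gamma_k$ on the curve $y^2=P(\lambda)$. Their projections to the $\lambda$-plane have finite total length, and for every $j$*

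$$\sum_k\int_{\Gamma_k}\frac{d\lambda}{(\lambda-\lambda_j)y}=2\sum_n\Omega_n(\lambda_j)T_n,\tag{4.7}$$

$$\sum_k\int_{\Gamma_k}\Big[\frac{\nu_j}{(\lambda-\lambda_j)^2y}-\frac1{\lambda-\lambda_j}\Big]d\lambda+2\big[\tilde u_j\big]_0^1=2\nu_j\sum_n\Omega_n'(\lambda_j)T_n .\tag{4.8}$$

*The potentials are recovered from*

$$\big[q-\zeta^2r\big]_0^1=-2\zeta\sum_k\int_{\Gamma_k}d\lambda,\tag{4.9}$$

*which determines both $q$ and $r$ when $\operatorname{Re}\zeta\ne0$. All sums and integrals converge absolutely, and the same identities hold on every subinterval of $[0,1]$.*

*Conversely, let $p^*(\tau)$ be a $C^1$ curve with $p^*(0)=p(0)$ along which $P$ and the $\nu_j$ are constant. Suppose that for almost every $\tau$ the point $p^*(\tau)$ is strongly regular, $\zeta$ is admissible, and $\dot p^*$ is tame and satisfies the differentiated equations (4.7) and (4.8). Then $p^*=p$.*

*Proof.* For almost every $\zeta$, Lemma 3.1 shows that all zeros are simple, with $y_k\neq0$, for all $\tau$. They therefore form countably many smooth graphs over subintervals of $[0,1]$. By Theorem 3.3 and Fubini's theorem, almost every $\zeta$ is admissible for almost every $\tau$, and satisfies

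$$\int_0^1\sum_k\frac{\Theta(u_k)}{|u_k-\lambda_j|\,|\overline B'(u_k)|}\,d\tau<\infty\qquad\text{for every }j .$$

Here the zeros in $\Pi_\delta$ are controlled by the uniform bound on $E_j$. The pairs $(\tau,u_k)$ with $u_k\notin\Pi_\delta$ form a compact set of simple zeros, so their contribution is bounded. By (4.4), this integral dominates the total length and all the integrals in (4.7)–(4.9). We may thus integrate (4.5) and (4.6) over $\tau$ and exchange sum and integral.

For the converse, put $w=\dot p^*-\sum\dot t_nX_n(p^*)$. For almost every $\tau$ this vector is tame, and $\theta_j(w)=\tilde\theta_j(w)=0$ by (4.5). Lemma 2.3 with $e_k=du_k(w)/y_k$ gives $du_k(w)=0$ for all $k$. Then $\tilde\theta_j(w)=0$ gives $d\chi_j(w)=0$.

By (4.3), $d\overline B(w)$ vanishes at every $u_k$. Lemma 2.1 gives $dc_j(w)=0$, and hence $d\eta_j(w)=0$. Since $w$ is real and $\zeta$ is not, $w=0$. By continuity this holds for all $\tau$. So $p^*$ and $p$ solve the same differential equation with the same initial value. ∎

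An arc can begin or end at an interior time only by approaching $I$. For finite $N$ this happens when a zero crosses the real axis.

For the AKNS equations (3.3), the right sides of (4.7) and (4.8) are

$$(2\lambda_j-p_1)x+\big(2\lambda_j^2-p_1\lambda_j-p_2+\tfrac34p_1^2\big)t_2\qquad\text{and}\qquad 2\nu_jx+\nu_j(4\lambda_j-p_1)t_2 .$$

For finite $N$, in the notation of [5], one has $p_1=\sum P_k$ and $p_2=\sum(\lambda_kP_k+P_{N+k}^2)$. At $\zeta=1$ one also has $2\tilde u_j=\sum_k\ln(\lambda_j-u_{N+k})+\text{const}$. Thus (4.7) and (4.8) are the equations of [5, Theorem 4.2] with $N=\infty$.

For finite $N$, the polynomial $\prod_j(\lambda-\lambda_j)M$ is a combination of the $V^{(n)}$ which commutes with $M$. So $(q,r)$ then solves a stationary AKNS equation. The solutions treated here are of a different kind.

**Corollary 4.3.** *The potentials generated by a regular point satisfy no nontrivial stationary equation of the AKNS hierarchy.*

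*Proof.* Suppose that $X=\sum_{n\le d}a_nX_n$, with $a_d\ne0$, annihilates $q$ and $r$ on an $x$-interval. Since $X$ commutes with $X_1$, it annihilates their $x$-derivatives. It therefore annihilates $\mathcal V$ and $M$. Choose an admissible $\zeta$ at a point of the interval. By (4.4), the polynomial $\sum a_n\beta_n$ vanishes at all the $u_k$. Its leading coefficient is $2\zeta a_d\ne0$, and there are infinitely many $u_k$. This is a contradiction. ∎

We close by noting the scope of the results. They concern the Bargmann constraint with bounded real eigenvalues, and they hold on a dense invariant set of full Gaussian measure rather than on all of $\mathcal P$. We do not claim that (3.7) is optimal, and we do not solve the inversion problem by theta functions. The lemmas of Section 2 use no property of the AKNS spectral problem, so they are available for other hierarchies with $2\times2$ Lax matrices whenever (A) and (B) can be verified.
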